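\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=cyan]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tg}{\bar\nabla}
\newcommand{\Ot}{\Omega_t}
\newcommand{\Gt}{\Gamma_t}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A short proof of the a priori estimates for capillary MHD]{A short proof of the a priori estimates for ideal MHD with surface tension and a closed free surface}
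\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hao and Yang proved a priori estimates of all orders, and a blow-up criterion, for the three-dimensional incompressible ideal MHD equations with surface tension in a bounded region with a closed free surface. We give a short proof of their estimates. In the Els\"asser variables, the first and second material derivatives of the mean curvature satisfy a symmetric system on the free boundary with a single error term, and this term is linear in the pressure. One energy inequality for this system, together with the transport of the vorticity, gives the estimates at every order. The proof needs less than the original hypotheses: nothing is assumed about the normal velocity, and the height function is only assumed to be uniformly Lipschitz.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}
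A drop of incompressible, perfectly conducting, inviscid fluid with unit surface tension is governed by the free boundary magnetohydrodynamics (MHD) equations
\begin{equation}\label{e:mhd}
\begin{cases}
D_tv+\nabla p=H\cdot\nabla H,\quad D_tH=H\cdot\nabla v, & \text{in }\Ot,\\
\dive v=\dive H=0, & \text{in }\Ot,\\
H\cdot\nu=0,\quad p=\kappa,\quad v\cdot\nu=V_{\Gt}, & \text{on }\Gt,\\
v(0,\cdot)=v_0,\quad H(0,\cdot)=H_0, & \text{in }\Omega_0.
\end{cases}
\end{equation}
Here $v$ is the velocity, $H$ the magnetic field, $p$ the total pressure and $D_t=\partial_t+v\cdot\nabla$. The bounded domain $\Ot\subset\mathbb R^3$ has arbitrary topology. Its boundary $\Gt$ has outer normal $\nu$, normal velocity $V_{\Gt}$, tangential gradient $\tg$, second fundamental form $B=\tg\nu$ and mean curvature $\kappa=\operatorname{tr}B$. The purpose of this paper is to give a short proof of the main theorem of Hao and Yang \cite{HY} on this system.

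\subsection{The energy functionals}
The quantities to be estimated are those of \cite{HY}:
\begin{align*}
E_l&=1+\sum_{k=0}^l\|D_t^{l+1-k}(v,H)\|_{H^{3k/2}(\Ot)}^2+\|(v,H)\|_{H^{\lfloor(3l+3)/2\rfloor}(\Ot)}^2+\|\tg(D_t^lv\cdot\nu)\|_{L^2(\Gt)}^2,\\
\bar E&=E_3+\sum_{k=1}^2\|\tg(D_t^kv\cdot\nu)\|_{L^2(\Gt)}^2,\\
F_l&=\sum_{k=0}^l\Big(\|\partial_t^{l+1-k}(v,H)\|_{H^{3k/2}(\Ot)}^2+\|(D_t^{l-k}p,\partial_t^{l-k}p)\|_{H^{3k/2+1}(\Ot)}^2\Big)+\|B\|_{H^{(3l+1)/2}(\Gt)}^2.
\end{align*}
We never differentiate them. The energy that we do differentiate is built from
\[
z^\pm=v\pm H,\qquad D^\pm=\partial_t+z^\pm\cdot\nabla,\qquad a^\pm=D^\pm\kappa,\qquad b=D^-D^+\kappa .
\]
Let $\cH$ be the harmonic extension from $\Gt$ to $\Ot$, let $\Lambda=\partial_\nu\cH$ be the Dirichlet--Neumann operator, and put $L=-\Delta_{\Gt}$ and $A=L\Lambda$. For $i\ge0$ define the symmetric forms
\[
Q_{2i}(f,g)=\int_{\Ot}\nabla\cH A^if\cdot\nabla\cH A^ig\,dx,\qquad
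Q_{2i+1}(f,g)=\int_{\Gt}\tg\Lambda A^if\cdot\tg\Lambda A^ig\,dS,
\]
and write $Q_j(f)=Q_j(f,f)$. One integration by parts gives
\begin{equation}\label{e:shift}
Q_j(Af,g)=Q_{j+1}(f,g).
\end{equation}
To each integer $l\ge2$ we attach the exponents
\[
r=\tfrac32l+1,\qquad \sigma=\lceil r\rceil=\lfloor\tfrac32(l+1)\rfloor,
\]
and, with $z=(z^+,z^-)$, the energy and the norm
\begin{align*}
e_l&=1+Q_{l-2}(b)+\frac12\sum_\pm Q_{l-1}(a^\pm)+\sum_\pm\|\curl z^\pm\|_{H^{\sigma-1}(\Ot)}^2,\\
X_l&=1+\|z\|_{H^\sigma(\Ot)}+\|p\|_{H^r(\Ot)}+\sum_\pm\|a^\pm\|_{H^{r-2}(\Gt)}.
\end{align*}

\subsection{The height function and the a priori assumptions}
Fix a smooth reference surface $\Gamma=\partial\Omega$ which satisfies the interior and exterior ball condition with radius $\cR=\cR(\Omega)$. All constants may depend on $\Gamma$. We write
\[
\Gt=\{y+h(y,t)\nu_\Gamma(y):y\in\Gamma\},\qquad h_0=h(\cdot,0),
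\]
and measure functions on $\Gt$ by the Sobolev norms of their pull-backs to $\Gamma$. The hypotheses of \cite{HY} are $\cM_T>0$ and $\cN_T<\infty$, where $\delta>0$ is small and
\begin{align*}
\cM_T&=\cR-\sup_{0\le t<T}\|h\|_{L^\infty(\Gamma)},\\
\cN_T&=\sup_{0\le t<T}\big(\|h\|_{H^{3+\delta}(\Gamma)}+\|\nabla v\|_{H^3(\Ot)}+\|\nabla H\|_{H^3(\Ot)}+\|v\cdot\nu\|_{H^4(\Gt)}\big).
\end{align*}
We replace $\cN_T$ by
\[
\cK_T=\sup_{0\le t<T}\big(\|\tg h\|_{L^\infty(\Gamma)}+\|\nabla v\|_{H^3(\Ot)}+\|\nabla H\|_{H^3(\Ot)}\big)\le C\cN_T,
\]
so that our a priori assumptions are
\begin{equation}\label{e:apriori}
\cM_T>0\quad\text{and}\quad\cK_T<\infty.
\end{equation}
We write $\cM_0$ and $\cK_0$ for the corresponding quantities at $t=0$.

\subsection{Main results}
As in any a priori estimate, the solution is assumed to have the regularity in question on compact subintervals of $[0,T)$. Thus $v,H\in H^6$ and $\Gt\in H^7$ locally uniformly in time, and in part (2) below $E_l$ is locally bounded.

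\begin{theorem}\label{t:main}
Let $(v,H,\Ot)$ solve \eqref{e:mhd} on $[0,T)$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If \eqref{e:apriori} holds, then
\[
\sup_{0\le t<T}\big(\bar E(t)+F_3(t)\big)\le\bar C,
\]
where $\bar C$ depends only on $T$, $\cK_T$, $\cM_T$, $\|v_0\|_{H^6(\Omega_0)}$, $\|H_0\|_{H^6(\Omega_0)}$ and $\|\kappa\|_{H^5(\Gamma_0)}$. Moreover $\cN_T<\infty$.
\item If \eqref{e:apriori} holds and $l\ge4$, then
\[
\sup_{0\le t<T}\big(E_l(t)+F_l(t)\big)\le C_l,
\]
where $C_l$ depends only on $l$, $T$, $\cK_T$, $\cM_T$ and $E_l(0)$.
\item There is $T_0>0$, depending only on $\cM_0$, $\|\tg h_0\|_{L^\infty(\Gamma)}$, $\|v_0\|_{H^6(\Omega_0)}$, $\|H_0\|_{H^6(\Omega_0)}$ and $\|\kappa\|_{H^5(\Gamma_0)}$, such that $\cM_T>0$ and $\cN_T<\infty$ whenever $T\le T_0$.
\end{enumerate}
In particular, a smooth solution satisfying \eqref{e:apriori} is smooth in space and time up to $t=T$.
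\end{theorem}

Since $\cK_T\le C\cN_T$, this contains \cite[Theorem 1.1]{HY}. In (3) we display the slope of $h_0$, which in \cite{HY} is left implicit in the choice of the reference surface. If $\Gamma$ is chosen with $|\tg h_0|\le1$, the two lists of parameters coincide. Some restriction on this choice is needed, because a graph with a nearly vertical tangent plane can turn over in an arbitrarily short time.

\begin{theorem}\label{t:blowup}
Let $(v,H,\Ot)$ solve \eqref{e:mhd} on $[0,T_*)$, $T_*<\infty$, with $v,H\in C_t^0H^6$ and $\Gt\in C^0_tH^7$. Suppose that
\begin{equation}\label{e:noblowup}
\inf_{t<T_*}\cR(\Ot)>0\quad\text{and}\quad\sup_{t<T_*}\big(\|\nabla v\|_{H^3(\Ot)}+\|\nabla H\|_{H^3(\Ot)}\big)<\infty .
\end{equation}
Then the norms of $v,H$ in $H^6$ and of $\Gt$ in $H^7$ stay bounded, and as $t\to T_*$ the solution converges to a state with $v,H\in H^6$ and with an embedded boundary of class $H^7$.
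\end{theorem}

The proof of the blow-up criterion \cite[Theorem 1.2]{HY} derives this conclusion from \eqref{e:noblowup} together with bounds on the boundary in $H^{3+\delta}$ and on the normal velocity in $H^4$. The last two bounds are therefore not needed. Here, as there, restarting the solution at $T_*$ is a matter of local existence, which we do not treat; see \cite{LX} for simply connected domains.

\subsection{History and related work}
For the Euler equations with surface tension, Shatah and Zeng \cite{SZ1,SZ2} derived a second-order evolution equation for the mean curvature and estimated it with energies in which $\Lambda$ and $L$ alternate. The forms $Q_j$, and the way we commute material derivatives with them, come from their work. Liu and Xin \cite{LX} extended this method to the plasma--vacuum problem and proved local well-posedness in simply connected regions. For MHD with surface tension in a flat initial domain, see \cite{GLZ}. The variables $z^\pm$ are due to Els\"asser \cite{El}. The commuting pair $D^\pm$ was used to build energies on a free boundary by Ifrim, Pineau, Tataru and Taylor \cite{IPTT}, for the problem without surface tension.

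The proof in \cite{HY} follows a different line, developed by Julin and La Manna \cite{JL} for charged drops. It differentiates the interior equations $l+1$ times along the flow, estimates several families of commutators, and needs a separate chain of evolution estimates to bound the pressure in $H^3$. More recently, Hao, Luo and Yang \cite{HLY} (for Euler) and Luo and Yang \cite{LY} (for MHD) obtained estimates and blow-up criteria for $H^3$ solutions under control norms of lower order, which include the normal velocity. Theorem \ref{t:main} concerns the higher norms and does not contain their results.

\subsection{The simplification and the structure of the paper}
For every $l$ we use the same three equations on $\Gt$,
\begin{equation}\label{e:system}
D^-a^+=b,\qquad D^+a^-=b,\qquad D_tb+A\bar a=R,
\end{equation}
where $\bar a=\frac12(a^++a^-)=D_t\kappa$ and the last equation defines $R$. Three features make the proof short.
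\begin{enumerate}[label=\alph*)]
\item We differentiate the curvature once more than in \cite{SZ1,LX}. This costs the unknown $3/2$ derivatives but costs the error only one. Hence $R$ is controlled by $\|z\|_{H^r}$ where the second-order equation would need $\|z\|_{H^{r+1/2}}$. The same gain underlies the energies of \cite{JL,HY}; we find that one extra differentiation gives all of it.
\item We differentiate no further, so the pressure enters $R$ linearly. At the lowest level $l=2$ we have $r=\sigma=4$, and $\|z\|_{H^4}$ is bounded by assumption. The energy inequality is then linear, and it bounds $p$ in $H^4$ with no preliminary estimate.
\item The bound at level $l$ gives all the boundary regularity that is needed at level $l+1$. Thus we never have to track how an elliptic constant depends on the domain.
\end{enumerate}

Section \ref{s:formulas} derives \eqref{e:system} and Section \ref{s:ddt} differentiates $e_l$. Section \ref{s:est} estimates the pressure and $R$, and Section \ref{s:close} proves the theorems. We compute with smooth solutions; Section \ref{s:rough} explains why the regularity assumed above suffices. The appendix collects the standard product and elliptic estimates that we use.

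\section{Formulas for the curvature and the pressure}\label{s:formulas}
We write $F\star G$ for a linear combination of products of components of $F$ and $G$. On $\Gt$ the coefficients may be polynomials in $\nu$.

The interior equations in \eqref{e:mhd} read $D^\mp z^\pm=-\nabla p$ and $\dive z^\pm=0$. Therefore
\begin{equation}\label{e:els}
[D^+,D^-]=(D^+z^--D^-z^+)\cdot\nabla=0,\qquad \Delta p=\nabla z\star\nabla z,\qquad D^\mp\curl z^\pm=\nabla z\star\nabla z .
\end{equation}
From now on $D=\partial_t+w\cdot\nabla$ denotes any of $D_t$, $D^+$, $D^-$. Since $\dive w=0$ and $w\cdot\nu=V_{\Gt}$, the operator $D$ acts on functions defined on $\Gt$, and
\begin{equation}\label{e:transport}
\frac d{dt}\int_{\Ot}f\,dx=\int_{\Ot}Df\,dx,\qquad \frac d{dt}\int_{\Gt}f\,dS=\int_{\Gt}(Df+f\,\tg\cdot w)\,dS .
\end{equation}
We recall the elementary identities (see \cite[Section 3]{SZ1})
\begin{equation}\label{e:comm}
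\begin{gathered}
[D,\partial_i]f=-\partial_iw\cdot\nabla f,\qquad [\Delta,D]f=\Delta w\cdot\nabla f+2\nabla w:\nabla^2f,\\
D\nu=-\nu_k\tg w^k,\qquad [D,\tg]f=\nabla w\star\tg f,\qquad DB=\nu\star\nabla^2w+B\star\nabla w,
\end{gathered}
\end{equation}
and $D\kappa=K[w]$, where
\begin{equation}\label{e:K}
K[u]\coloneqq\nu\cdot Lu-2B:\tg u=L(u\cdot\nu)-|B|^2u\cdot\nu+u\cdot\tg\kappa .
\end{equation}
The two expressions agree because $L\nu=|B|^2\nu-\tg\kappa$. For a vector field $u$ on $\Ot$, the first expression and \eqref{e:comm} give
\begin{equation}\label{e:DK}
K[u]=\nu\star\nabla^2u+B\star\nabla u,\qquad [D,K]u=\nabla w\star\nabla^2u+\nabla^2w\star\nabla u+B\star\nabla w\star\nabla u .
\end{equation}

One piece of notation covers all lower-order terms. Let $U=(z,\nabla z)$. We write $O_k$ for any finite sum of products
\[
\nabla^{i_1}U\star\dots\star\nabla^{i_n}U\qquad\text{or}\qquad \nabla^{i_0}(\nabla p)\star\nabla^{i_1}U\star\dots\star\nabla^{i_n}U,\qquad \textstyle\sum_m i_m\le k,
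\]
and $O_k^0$ if the pressure does not occur. On $\Gt$ we allow coefficients that are polynomials in $\nu$ and $B$. Note that \emph{each product contains the pressure at most once}.

\begin{lemma}\label{l:formulas}
In $\Ot$ we have $\Delta p=O_0^0$ and $\Delta D_tp=O_1$. On $\Gt$ we have
\[
a^\pm=K[z^\pm],\qquad D^\mp a^\pm=b,\qquad b=-K[\nabla p]+O_1^0,\qquad D_tb=-K[\nabla D_tp]+O_2 .
\]
\end{lemma}
\begin{proof}
Since $D_tz^\pm=-\nabla p\pm H\cdot\nabla z^\pm=O_0$, we have $D_tU=O_1$. By \eqref{e:comm} it follows that $D_tO_k^0=O_{k+1}$, both in $\Ot$ and on $\Gt$. The interior identities now follow from \eqref{e:els} and the formula for $[\Delta,D_t]$.

The first boundary identity is $D\kappa=K[w]$, and the second holds because $D^+$ and $D^-$ commute. By \eqref{e:DK},
\[
b=K[D^-z^+]+[D^-,K]z^+=-K[\nabla p]+O_1^0 .
\]
Apply $D_t$ and use $D_t\nabla p=\nabla D_tp+O_0$. By \eqref{e:DK} again, $K[O_0]$ and $[D_t,K]\nabla p$ are of the form $O_2$, which gives the last identity.
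\end{proof}

In the rest of this section, and in Sections \ref{s:ddt} and \ref{s:est}, we fix $l\ge2$ and assume \eqref{e:apriori} together with the induction hypothesis
\begin{equation}\label{e:H}
\|h\|_{H^{\sigma-1/2}(\Gamma)}+\|z\|_{H^{\max(4,\,r-3/2)}(\Ot)}\le M,\qquad\text{and}\quad \|\nabla p\|_{L^\infty(\Ot)}\le M\ \text{ if }l\ge3. \tag{H$_l$}
\end{equation}
The constants in $\lesssim$ depend only on $l$, $M$ and $\cM_T$. Under \eqref{e:H}, Lemma \ref{l:elliptic} applies, $\nu$ is bounded in $H^{r-3/2}(\Gt)$, and $B$ is bounded in the algebra $H^{r-5/2}(\Gt)$.

\begin{lemma}\label{l:O}
We have $\|O_k\|_{H^{r-1-k}(\Ot)}\lesssim X_l$ for $k=0,1,2$, and $\|O_k\|_{H^{r-3/2-k}(\Gt)}\lesssim X_l$ for $k=1,2$. For $O_k^0$, we may replace $X_l$ by $1+\|z\|_{H^r(\Ot)}$. In particular $\|b\|_{H^{r-7/2}(\Gt)}\lesssim X_l$.
\end{lemma}
\begin{proof}
As $U$ is bounded in $L^\infty$, \eqref{e:moser} gives the interior bound for $O_k^0$, and
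\[
\|O_k\|_{H^{r-1-k}(\Ot)}\lesssim(1+\|\nabla p\|_{L^\infty})(1+\|z\|_{H^r})+\|p\|_{H^r}.
\]
In the product on the right, both factors are $\lesssim X_l$. The second is bounded if $l=2$, and the first is bounded if $l\ge3$. The boundary estimates follow from the trace theorem and \eqref{e:prod}. Finally, $b=O_2$ by Lemma \ref{l:formulas}.
\end{proof}

\section{Time derivative of the energy}\label{s:ddt}
The main result of this section is the following.

\begin{proposition}\label{p:ddt}
Under \eqref{e:H}, we have $\frac d{dt}e_l\lesssim X_l^2+\|R\|_{H^{r-7/2}(\Gt)}^2$.
\end{proposition}

Put $d_j=(3j+1)/2$, so that $d_{l-2}=r-7/2$ and $d_{l-1}=r-2$.

\begin{lemma}\label{l:Q}
Under \eqref{e:H}, for $0\le j\le l-1$ and any function $f$ on $\Gt$,
\begin{gather}
\|f\|_{H^{d_j}(\Gt)}^2\lesssim Q_j(f)+\|f\|_{L^2(\Gt)}^2\lesssim\|f\|_{H^{d_j}(\Gt)}^2,\label{e:Q1}\\
\Big|\frac d{dt}Q_j(f)-2Q_j(f,Df)\Big|\lesssim\|f\|_{H^{d_j}(\Gt)}^2.\label{e:Q2}
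\end{gather}
\end{lemma}
\begin{proof}
We first show that the following operators on $\Gt$ are bounded:
\begin{equation}\label{e:map}
\begin{aligned}
\Lambda,\ [D,\Lambda]&:H^{\rho+1}\to H^\rho&&(\tfrac12\le\rho\le r-3),\\
L,\ [D,L]&:H^{\rho+2}\to H^\rho&&(0\le\rho\le r-5).
\end{aligned}
\end{equation}
Let $u=\cH f$. By \eqref{e:dir}, $\|u\|_{H^{\rho+3/2}(\Ot)}\lesssim\|f\|_{H^{\rho+1}}$, which gives the bound for $\Lambda$. The function $\psi=Du-\cH Df$ vanishes on $\Gt$, and \eqref{e:comm} gives
\begin{gather*}
\Delta\psi=\Delta w\cdot\nabla u+2\nabla w:\nabla^2u,\qquad [D,\Lambda]f=\partial_\nu\psi+\nabla w\star\nabla u,\\
[D,L]f=\nabla w\star\tg^2f+\nabla^2w\star\tg f+B\star\nabla w\star\tg f.
\end{gather*}
By \eqref{e:H}, $\nabla w$ and $\nabla^2w$ are bounded in $H^{\max(2,r-7/2)}(\Ot)$. So by \eqref{e:prod} and \eqref{e:dir}, $\|\psi\|_{H^{\rho+3/2}}\lesssim\|u\|_{H^{\rho+3/2}}$. On $\Gt$, $\nabla w$ is bounded in $H^{\max(5/2,r-3)}$ and $\nabla^2w$ in $H^{\max(3/2,r-4)}$. Hence \eqref{e:map} follows from \eqref{e:prod}.

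Let $P=A^i$ and $\tau=1/2$ if $j=2i$, and let $P=\Lambda A^i$ and $\tau=1$ if $j=2i+1$. Since $d_j\le r-2$, \eqref{e:map} and the Leibniz rule show that $P$ and $[D,P]$ are bounded from $H^{d_j}$ to $H^\tau$. Put $g=Pf$. Then $Q_j(f)$ equals $\|\nabla\cH g\|_{L^2(\Ot)}^2$ or $\|\tg g\|_{L^2(\Gt)}^2$, and in both cases $Q_j(f)+\|g\|_{L^2}^2$ is comparable to $\|g\|_{H^\tau}^2$. This gives the upper bound in \eqref{e:Q1}, and also the lower bound when $j=0$. For $j\ge1$, applying \eqref{e:neu} and \eqref{e:LB} to the successive factors of $P$ yields
\[
\|f\|_{H^{d_j}}\lesssim Q_j(f)^{1/2}+\|f\|_{H^{d_j-1/2}},
\]
and the lower bound follows by interpolation.

Finally, \eqref{e:transport} and \eqref{e:comm} give, up to errors of size $\|g\|_{H^\tau}^2$,
\[
\frac d{dt}\|\nabla\cH g\|_{L^2}^2\approx2\int_{\Ot}\nabla\cH g\cdot\nabla D\cH g\,dx,\qquad
\frac d{dt}\|\tg g\|_{L^2}^2\approx2\int_{\Gt}\tg g\cdot\tg Dg\,dS .
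\]
In the first integral we may replace $D\cH g$ by $\cH Dg$, since their difference vanishes on $\Gt$ and $\cH g$ is harmonic. Substituting $Dg=PDf+[D,P]f$ proves \eqref{e:Q2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ddt}]
Apply \eqref{e:Q2} to $b$ with $D=D_t$, and to $a^\pm$ with $D=D^\mp$. By \eqref{e:system} and \eqref{e:shift}, up to errors of size $X_l^2$,
\begin{align*}
\frac d{dt}Q_{l-2}(b)&\approx-2Q_{l-1}(\bar a,b)+2Q_{l-2}(R,b),\\
\frac d{dt}\,\frac12\sum_\pm Q_{l-1}(a^\pm)&\approx\sum_\pm Q_{l-1}(a^\pm,b)=2Q_{l-1}(\bar a,b).
\end{align*}
The leading terms cancel, and $|Q_{l-2}(R,b)|\lesssim\|R\|_{H^{r-7/2}}X_l$.

For $|\alpha|\le\sigma-1$, \eqref{e:els} shows that $D^\mp\partial^\alpha\curl z^\pm$ is a sum of products $\nabla^{1+i}z\star\nabla^{1+k}z$ with $i+k=|\alpha|$. By \eqref{e:moser}, its $L^2$ norm is $\lesssim\|\nabla z\|_{L^\infty}\|z\|_{H^\sigma}\lesssim X_l$. By \eqref{e:transport}, the time derivative of the last term of $e_l$ is thus $\lesssim X_l^2$.
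\end{proof}

\section{Estimates for the pressure and the error term}\label{s:est}
\begin{proposition}\label{p:coercive}
Under \eqref{e:H}, we have $e_l\lesssim X_l^2\lesssim e_l$.
\end{proposition}
\begin{proof}
The first inequality follows from \eqref{e:Q1} and Lemma \ref{l:O}. For the second, note that $a^\pm=K[z^\pm]$ is bounded in $L^2(\Gt)$. So \eqref{e:Q1}, and then \eqref{e:divcurl} with $\sigma-5/2\le r-2$, give
\[
\|a^\pm\|_{H^{r-2}(\Gt)}+\|z\|_{H^\sigma(\Ot)}\lesssim e_l^{1/2}.
\]
It remains to estimate the pressure. Since $r\ge4$, Lemma \ref{l:formulas} and the trace theorem give $\|b\|_{L^2(\Gt)}\lesssim1+\|p\|_{H^{r-1/4}(\Ot)}$. Hence, by \eqref{e:Q1},
\[
\|b\|_{H^{r-7/2}(\Gt)}\lesssim e_l^{1/2}+\|p\|_{H^{r-1/4}(\Ot)}.
\]
Lemma \ref{l:formulas} and the second expression in \eqref{e:K} show that
\[
L\partial_\nu p=-b+O_1^0+(|B|^2\nu-\tg\kappa)\cdot\nabla p .
\]
The coefficient of $\nabla p$ is bounded in $H^{r-7/2}(\Gt)$, so by \eqref{e:prod} the last term is controlled in that space by $\|\nabla p\|_{H^{r-5/2}(\Gt)}\lesssim\|p\|_{H^{r-1}(\Ot)}$. By Lemma \ref{l:O}, this term $O_1^0$ and $\Delta p=O_0^0$ are controlled by $e_l^{1/2}$. Now \eqref{e:LB} and \eqref{e:neu} yield
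\[
\|p\|_{H^r(\Ot)}\lesssim e_l^{1/2}+\|p\|_{H^{r-1/4}(\Ot)}.
\]
Since $\kappa$ is bounded in $H^{3/2}(\Gt)$, \eqref{e:dir} gives $\|p\|_{H^2(\Ot)}\lesssim1$, and the last term is absorbed by interpolation.
\end{proof}

\begin{proposition}\label{p:R}
Under \eqref{e:H}, we have $\|R\|_{H^{r-7/2}(\Gt)}\lesssim X_l$.
\end{proposition}
\begin{proof}
The trace of $D_tp$ is $\bar a$, so $D_tp=\cH\bar a+q$ with $q=0$ on $\Gt$ and $\Delta q=O_1$. By \eqref{e:dir} and Lemma \ref{l:O}, $\|q\|_{H^r(\Ot)}\lesssim X_l$, and hence $\|\partial_\nu q\|_{H^{r-3/2}(\Gt)}\lesssim X_l$. Lemma \ref{l:formulas} and the second expression in \eqref{e:K} give
\[
R=-L\partial_\nu q+|B|^2(\Lambda\bar a+\partial_\nu q)-\tg\kappa\cdot\tg\bar a+O_2 .
\]
The first two terms are $\lesssim X_l$ in $H^{r-7/2}(\Gt)$, because $\|\Lambda\bar a\|_{H^{r-3}}\lesssim X_l$. For the third, we use $\kappa=p$ and $\bar a=K[v]=O_1^0$ to write
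\[
\tg\kappa\cdot\tg\bar a=\tg\cdot(\bar a\,\tg p)+\bar a\,Lp=\tg\cdot O_1+O_2 .
\]
Lemma \ref{l:O} completes the proof.
\end{proof}

\section{Closing the estimates and proving the theorems}\label{s:close}
The induction is started by the familiar fact that a material surface is as regular as the velocity that carries it.

\begin{lemma}\label{l:start}
Assume \eqref{e:apriori}. Then {\rm(H$_2$)} holds on $[0,T)$, with $M$ depending only on $T$, $\cK_T$, $\cM_T$, $\|z(0)\|_{L^2(\Omega_0)}$ and $\|h_0\|_{H^4(\Gamma)}$.
\end{lemma}
\begin{proof}
The quantity $\frac12\int_{\Ot}(|v|^2+|H|^2)\,dx+|\Gt|$ is conserved, so $z$ is bounded in $H^4(\Ot)$.

Let $d$ be the signed distance to $\Gamma$ and $\pi$ the nearest point projection. Let $\phi$ solve $D_t\phi=0$ with initial value $d-h_0\circ\pi$, cut off away from $\Gamma_0$. Then $\phi=0$ and $\nabla\phi=|\nabla\phi|\nu$ on $\Gt$. From $D_t\partial_i\phi=-\partial_iv\cdot\nabla\phi$, \eqref{e:transport} and \eqref{e:moser} we get
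\[
|\nabla\phi|\ge e^{-Ct}\ \text{ on }\Gt,\qquad \frac d{dt}\|\nabla\phi\|_{H^3(\Ot)}^2\le C\|\nabla v\|_{H^3(\Ot)}\|\nabla\phi\|_{H^3(\Ot)}^2 .
\]
Choose a smooth map $G$ with $G(\xi)=\xi/|\xi|$ for $|\xi|\ge\frac12e^{-CT}$. Then $\kappa$ is the trace of $\dive G(\nabla\phi)$, which is bounded in $H^2(\Ot)$. By Lemma \ref{l:boundary}, $h$ is bounded in $H^{7/2}(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We take $l=3$ in part (1) and $l\ge4$ in part (2). ``Bounded'' means bounded by a constant with the stated dependence.

\textbf{Step 1.} We show that $X_l(0)$ and $\|h_0\|_{H^{r+3/2}}$ are bounded.

In part (1), $r=11/2$ and $\sigma=6$. Lemma \ref{l:boundary} bounds $h_0$ in $H^7$. Then \eqref{e:dir} bounds $p$ in $H^{11/2}(\Omega_0)$, and $a^\pm=K[z^\pm]$ is bounded in $H^{7/2}(\Gamma_0)$.

In part (2), $E_l(0)$ bounds $z$ in $H^\sigma$, $D_tz$ in $H^{r-1}$ and $D_t^2z$ in $H^{r-5/2}$. Thus $\nabla p=H\cdot\nabla H-D_tv$ is bounded in $H^{r-1}$. The identity
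\[
\int_{\Omega_0}\dive(px)\,dx=\int_{\Gamma_0}\kappa\,x\cdot\nu\,dS=2|\Gamma_0|
\]
controls the mean of $p$. So $p$ is bounded in $H^r$, and $h_0$ in $H^{r+3/2}$ by Lemma \ref{l:boundary}. Since $D_t$ commutes with $H\cdot\nabla=\frac12(D^+-D^-)$,
\[
\partial_iD_tp=H\cdot\nabla D_tH^i-D_t^2v^i+\partial_iv\cdot\nabla p
\]
is bounded in $H^{r-5/2}$. The trace of $D_tp$ is $K[v]$, which is bounded in $L^2$. Hence $D_tp\pm H\cdot\nabla p$ is bounded in $H^{r-3/2}(\Omega_0)$, and its trace $a^\pm$ in $H^{r-2}(\Gamma_0)$.

\textbf{Step 2.} We show that $X_l$ and $\|h\|_{H^{r+3/2}}$ are bounded on $[0,T)$.

By Lemma \ref{l:start}, (H$_2$) holds. Suppose that (H$_k$) holds for some $2\le k\le l$, and put $r_k=\frac32k+1$. Propositions \ref{p:ddt}, \ref{p:coercive} and \ref{p:R} give
\[
\frac d{dt}e_k\le CX_k^2\le Ce_k,\qquad e_k(0)\le CX_k(0)^2\le CX_l(0)^2 .
\]
By Gronwall's inequality, $X_k$ is bounded on $[0,T)$. In particular $z$ and $p$ are bounded in $H^{r_k}(\Ot)$. Then $\nabla p$ is bounded in $L^\infty$, and Lemma \ref{l:boundary} bounds $h$ in $H^{r_k+3/2}=H^{r_{k+1}}$. This gives (H$_{k+1}$), and the claim follows by induction.

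\textbf{Step 3.} We recover the time derivatives from the equations, at each fixed time. Below, membership in a space includes a bound for the norm. We claim that
\begin{equation}\label{e:time}
\begin{aligned}
\partial_t^jz,\ D_t^jz&\in H^{r+1/2-3j/2}(\Ot)&&(1\le j\le l+1),\\
\partial_t^jp,\ D_t^jp&\in H^{r-3j/2}(\Ot)&&(0\le j\le l).
\end{aligned}
\end{equation}
First, let $f$ be $z$ or $p$, let $1\le j\le l+1$, and suppose that $\partial_t^iz,\partial_t^if\in H^{r-3i/2}$ for $0\le i<j$. Each term of $(D_t^j-\partial_t^j)f$ is a product of derivatives of $v$ and $f$, with $j$ derivatives in all, at least one of them spatial. Counting $3/2$ for $\partial_t$ and $1$ for $\nabla$, its weight is at most $3j/2-1/2\le r$. So \eqref{e:prod} gives
\begin{equation}\label{e:convert}
(D_t^j-\partial_t^j)f\in H^{r+1/2-3j/2}(\Ot).
\end{equation}

The equation $\partial_tz^\pm=-\nabla p-z^\mp\cdot\nabla z^\pm$ gives \eqref{e:time} for $z$ with $j=1$. Suppose now that $1\le j\le l$, and that \eqref{e:time} is known for $z$ up to order $j$ and for $p$ up to order $j-1$. By \eqref{e:els} and \eqref{e:prod} with $\rho=r-1$,
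\begin{equation}\label{e:interior}
\Delta\partial_t^jp,\quad \partial_t^j(z^\mp\cdot\nabla z^\pm)\ \in H^{r-1-3j/2}(\Ot).
\end{equation}
Next,
\begin{equation}\label{e:Djkappa}
D_t^j\kappa\in H^{r-1/2-3j/2}(\Gt).
\end{equation}
For $j=1$ this is the bound on $\bar a$ contained in $X_l$. For $j\ge2$, \eqref{e:comm} and \eqref{e:DK} show by induction that $D_t^j\kappa-K[D_t^{j-1}v]$ is a sum of products
\[
\nabla^{k_1}D_t^{i_1}v\star\dots\star\nabla^{k_n}D_t^{i_n}v,\qquad n\ge2,\quad k_m\in\{1,2\},\quad\textstyle\sum_m i_m=j-n,
\]
with coefficients that are polynomials in $\nu$ and $B$. The $m$-th factor lies in $H^{r-5/2-3i_m/2}(\Gt)$, so by \eqref{e:prod} the product lies in $H^{r+1/2-3j/2}(\Gt)$. Also $K[D_t^{j-1}v]\in H^{r-1/2-3j/2}(\Gt)$, because $D_t^{j-1}v\in H^{r+2-3j/2}(\Ot)$. This proves \eqref{e:Djkappa}.

Since $D_t^jp=D_t^j\kappa$ on $\Gt$, \eqref{e:convert} and \eqref{e:Djkappa} put the trace of $\partial_t^jp$ in $H^{r-1/2-3j/2}$. By \eqref{e:interior} and \eqref{e:dir}, $\partial_t^jp\in H^{r-3j/2}(\Ot)$. The equation for $\partial_tz^\pm$ and \eqref{e:interior} then give $\partial_t^{j+1}z\in H^{r-1-3j/2}(\Ot)$. By \eqref{e:convert}, the same bounds hold for $D_t^jp$ and $D_t^{j+1}z$. This proves \eqref{e:time}.

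Because $r=\frac32l+1$, the bounds \eqref{e:time} and $z\in H^\sigma$ are exactly the interior terms of $E_l$ and $F_l$. For $1\le k\le l$, $D_t^kv\in H^{3/2}(\Ot)$ gives $D_t^kv\cdot\nu\in H^1(\Gt)$. Finally, $h\in H^{r+3/2}$ gives $B\in H^{(3l+1)/2}(\Gt)$, and with $v\in H^6$ it gives $\cN_T<\infty$. Parts (1) and (2) follow, and so does the assertion on smooth solutions.

\textbf{Step 4.} We prove (3). Let $T\le1$ be such that $\cK_T\le\cK_0+1$ and $\cM_T\ge\cM_0/2$. By part (1), $z\in H^6$, $D_tz\in H^{9/2}$ and $h\in H^7$, with bounds that depend only on the quantities listed in (3). Hence $\partial_th=(v\cdot\nu)/(\nu\cdot\nu_\Gamma)$ is bounded in $C^1(\Gamma)$, and by \eqref{e:transport} the time derivatives of $\|\nabla v\|_{H^3}^2$ and $\|\nabla H\|_{H^3}^2$ are bounded. Thus
\[
\cK_T\le\cK_0+C\sqrt T,\qquad \cM_T\ge\cM_0-CT .
\]
Choose $T_0\le1$ with $C\sqrt{T_0}\le1/2$ and $CT_0\le\cM_0/4$. For $T\le T_0$ both assumed inequalities are strictly improved, so by continuity they hold for all such $T$. Part (1) then gives $\cN_T<\infty$.
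\end{proof}

\begin{proof}[Proof of Theorem \ref{t:blowup}]
Let $\cR_0=\inf_{t<T_*}\cR(\Ot)$. The ball condition, the conservation of energy and \eqref{e:noblowup} bound $v$ in $W^{1,\infty}(\Ot)$. By \eqref{e:comm}, the points of $\Gt$ and their normals therefore move with bounded speed.

Take $t_0<T_*$ and a smooth reference surface $\Gamma$ which is $C^2$-close to $\Gamma_{t_0}$ and has $\cR\ge\cR_0/2$. If $T_*-t_0$ is small in terms of $\cR_0$ and this speed, then $|d|\le\cR_0/4$ and $\nu\cdot\nabla d\ge1/2$ on $\Gt$ for $t_0\le t<T_*$. So $\pi:\Gt\to\Gamma$ is a covering map. It has one sheet at $t=t_0$, hence for all these $t$. Thus \eqref{e:apriori} holds on $[t_0,T_*)$, and Theorem \ref{t:main}(1) bounds $v,H$ in $H^6$ and $h$ in $H^7$. It also bounds $\partial_th$, $D_tv$ and $D_tH$ in $L^\infty$, so these functions have limits at $T_*$. The limits inherit the bounds by weak compactness, and the limiting surface is a normal graph over $\Gamma$, hence embedded.
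\end{proof}

\section{Solutions of finite regularity}\label{s:rough}
We now check that smoothness is not needed. By Step 1, applied at each time, the solutions in Theorem \ref{t:main} have $X_l$ locally bounded on $[0,T)$, with $l\ge3$. The identities and the fixed-time estimates above remain valid, and only the differentiation of the energies needs comment.

The top derivatives of $\curl z^\pm$ are $L^2$ solutions of transport equations with $L^2$ sources, and their estimate follows by integrating along the flow of $z^\mp$. By density, \eqref{e:Q2} holds, after integration in time, when $f\in H^{d_j+1}$ and $Df\in H^{d_j}$. This covers the levels $k<l$.

At level $l$ we use the Yosida regularization $J=(1+\eps A)^{-1}$, $0<\eps\le1$. Modulo constants, $A$ is nonnegative and self-adjoint for the inner product $Q_0$, and $Q_j(f)=Q_0(A^{j/2}f)$. Thus $J$ commutes with $A$, preserves means, gains three derivatives, and $Q_j(Jf)$ increases to $Q_j(f)$ as $\eps\to0$. The spectral theorem also gives
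\[
Q_j(\eps Jf)\le Q_{j-2}(f)\quad(j\ge2),\qquad Q_j(\eps Jf)\le\eps Q_{j-1}(f)\quad(j\ge1).
\]
We have $[D,J]=-\eps J[D,A]J$, and $Q_{l-3}([D,A]g)\lesssim\|g\|_{H^{r-2}}^2$ by \eqref{e:map}. Together with \eqref{e:Q1}, this yields
\[
Q_{l-1}([D,J]a^\pm)\lesssim\|Ja^\pm\|_{H^{r-2}}^2\lesssim X_l^2,\qquad
Q_{l-2}([D,J]b)\lesssim\eps\|Jb\|_{H^{r-2}}^2\lesssim X_l^2 .
\]
So $Ja^\pm$ and $Jb$ satisfy \eqref{e:system} up to errors of size $X_l$ in the energy norm, uniformly in $\eps$, and the proof of Proposition \ref{p:ddt} applies to them. Letting $\eps\to0$ gives $e_l(t)\le e_l(0)+C\int_0^tX_l^2\,ds$, which is all that Step 2 uses.

\appendix
\section{Standard estimates}
Throughout the appendix, $\|h\|_{L^\infty}\le\cR-1/M$ and $\|\tg h\|_{L^\infty}\le M$, and constants depend on $M$ and on the exponents. The domains $\Ot$ are then uniformly Lipschitz. By Stein's extension theorem, the usual Sobolev, interpolation and product inequalities (see, e.g., \cite{Ta}) hold on them with uniform constants. We use two product inequalities. In dimension $n$, if $\rho>n/2$, $\theta_i\ge0$ and $\theta=\sum\theta_i\le\rho$, then
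\begin{equation}\label{e:prod}
\Big\|\prod_if_i\Big\|_{H^{\rho-\theta}}\lesssim\prod_i\|f_i\|_{H^{\rho-\theta_i}} .
\end{equation}
If $\rho\ge0$ and $k=\sum k_i$, then Moser's inequality reads
\begin{equation}\label{e:moser}
\Big\|\prod_i\nabla^{k_i}f_i\Big\|_{H^\rho}\lesssim\sum_i\|f_i\|_{H^{\rho+k}}\prod_{j\ne i}\|f_j\|_{L^\infty}.
\end{equation}

The next two lemmas are classical elliptic theory; close variants are in \cite[Appendix]{SZ1} and \cite{CS}. We include the arguments in order to fix the ranges of the exponents.

\begin{lemma}\label{l:boundary}
Let $\rho\ge2$. Suppose that $\|\kappa\|_{H^{\rho-1/2}(\Gt)}\le M$, or that $\kappa$ is the trace of a function $f$ with $\|f\|_{H^\rho(\Ot)}\le M$. Then $\|h\|_{H^{\rho+3/2}(\Gamma)}\lesssim1$.
\end{lemma}
\begin{proof}
In local coordinates on $\Gamma$, the height function solves a uniformly elliptic equation
\[
g^{ij}(y,h,\nabla h)\,\partial_i\partial_jh=g(y,h,\nabla h)-\kappa
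\]
with smooth $g^{ij}$ and $g$. Either hypothesis bounds $\kappa$ in $C^{1/2}$. The H\"older gradient estimate in two variables and the Schauder estimate \cite[Theorems 12.4 and 6.2]{GT} then bound $h$ in $C^2$.

Suppose that $h$ is bounded in $C^2\cap H^\tau$ for some $\tau\ge2$, and put $\tau'=\min(\tau-1,\rho-1/2)$. The map that flattens $\Gt$ preserves $H^{\tau'+1/2}$, so either hypothesis bounds $\kappa$ in $H^{\tau'}$. The coefficients are bounded in $C^1\cap H^{\tau'}$. The $H^2$ estimate and the Kato--Ponce commutator estimate now bound $h$ in $H^{\tau'+2}$. Finitely many repetitions prove the lemma.
\end{proof}

Each step of this bootstrap uses a norm of $\kappa$ only after $h$ is known to be smoother than that norm. The lemma therefore holds equally if $\|\kappa\|_{H^5(\Gamma_0)}$ is defined intrinsically.

\begin{lemma}\label{l:elliptic}
Let $\sigma\ge4$ be an integer and $\|h\|_{H^{\sigma-1/2}(\Gamma)}\le M$. For $2\le\rho\le\sigma$ and $2\le\tau\le\sigma-1/2$,
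\begin{align}
\|u\|_{H^\rho(\Ot)}&\lesssim\|\Delta u\|_{H^{\rho-2}(\Ot)}+\|u\|_{H^{\rho-1/2}(\Gt)},\label{e:dir}\\
\|u\|_{H^\rho(\Ot)}&\lesssim\|\Delta u\|_{H^{\rho-2}(\Ot)}+\|\partial_\nu u\|_{H^{\rho-3/2}(\Gt)}+\|u\|_{L^2(\Ot)},\label{e:neu}\\
\|f\|_{H^\tau(\Gt)}&\lesssim\|Lf\|_{H^{\tau-2}(\Gt)}+\|f\|_{L^2(\Gt)},\label{e:LB}\\
\|u\|_{H^\sigma(\Ot)}&\lesssim\|(\dive u,\curl u)\|_{H^{\sigma-1}(\Ot)}+\|K[u]\|_{H^{\sigma-5/2}(\Gt)}+\|u\|_{L^2(\Ot)}.\label{e:divcurl}
\end{align}
Moreover, \eqref{e:dir} holds for $\rho=1$ with $\|\Delta u\|_{L^2(\Ot)}$ on the right.
\end{lemma}
\begin{proof}
In a half-space these estimates are classical. There $K[u]$ is, up to sign, the tangential Laplacian of the normal component of $u$, so \eqref{e:divcurl} is the usual div--curl estimate.

In general, extend $h$ with a gain of half a derivative to obtain boundary charts bounded in $H^\sigma$. Normalize each chart so that its differential at the centre is orthogonal. The leading coefficients of the transformed operators are then bounded in $H^{\sigma-1}$ in the interior and in $H^{\sigma-3/2}$ on the boundary, and they take their flat values at the centre. The lower-order coefficients have one derivative less, and still lie in algebras.

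Localize to balls so small that the deviation $c$ of the leading coefficients from their flat values is small in $L^\infty$; this is possible since they are uniformly H\"older continuous. For $k>n/2$, $0<s\le k$ and small $\theta>0$, the paraproduct decomposition gives
\[
\|cg\|_{H^s}\le C\|c\|_{L^\infty}\|g\|_{H^s}+C\|c\|_{H^k}\|g\|_{H^{s-\theta}},
\]
and for $s=0$ the last term is absent. Hence every error in the half-space estimates is either small or of lower order. Summing over a partition of unity and interpolating proves the four inequalities, with an additional $\|u\|_{L^2}$ in \eqref{e:dir}. The case $\rho=1$ of \eqref{e:dir} is the energy estimate for the Dirichlet problem, and it removes this term.
\end{proof}

\end{document}
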